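# Inference for Probabilistic Dependency Graphs by Minimizing a Partition Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic dependency graphs (PDGs) are graphical models whose local beliefs may conflict. The main theorem of Richardson, Halpern, and De Sa (2023) says that, under bounded treewidth, the distribution a PDG specifies can be approximated in time quartic in the size of the model and logarithmic in the inverse precision. We give a short proof of this bound for the whole range of positive trade-off parameters $\gamma$ in that theorem. It has three ingredients: (1) an identity that turns inference into minimizing the partition function of a factor graph, (2) the sum-product algorithm, and (3) the volume argument of the ellipsoid method. The theorem makes two further claims, about the limit $\gamma\to0$ and about exact rounding, which we prove only in weakened forms. We show that either claim, read as a bound on bit operations, would put the sum-of-square-roots problem in P, and that the rounding claim is false as worded.

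## 1 Introduction

A *probabilistic dependency graph* (Richardson and Halpern, 2021) is a collection of conditional distributions and causal assertions, each held with some confidence. Bayesian networks and factor graphs are special cases. Because its parts may disagree, a PDG specifies a joint distribution by minimizing an observational loss plus $\gamma$ times a structural loss. The minimizer is called the $\gamma$-semantics, and its limit as $\gamma\to0$ is called the $0^+$-semantics. Inference amounts to computing the marginals $\boldsymbol\mu^*$ of this distribution on the clusters of a tree decomposition.

Let $n$ be the total size of the arc and cluster tables, and let $k$ be the number of bits per parameter. Theorem 10 of Richardson, Halpern, and De Sa (2023), henceforth RHD, asserts the following for small $\gamma>0$ and for $\gamma=0^+$:

- **(a)** Calibrated marginals within $\epsilon$ of $\boldsymbol\mu^*$ can be found in time
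$$O\big(n^4(\log n+\log\tfrac1\epsilon)\,k^2\log k\big).\tag{1}$$
- **(b)** The unique closest $k$-bit marginals can be found in time $\tilde O(k^2n^4)$.

Their argument establishes a Markov property for PDGs, decomposes entropy along the tree, and builds three exponential conic programs. It then tracks these programs through two analyses of interior-point methods. Later work cites the theorem (Richardson et al., 2026), and we know of no other proof.

We work with a dual problem instead. Its variables are one auxiliary table per arc, constrained only to be nonnegative with row sums at most one. Its objective is a partition function, and the gap in that objective bounds the error in the distribution. Uniqueness, factorization, and calibration then need no separate arguments.

**Contributions.** For $\gamma>0$ we prove (a) at full strength, with a slightly better bound. The entire argument is Lemma 1, Proposition 2, and Lemma 5.

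We fall short of RHD's statement in two places. For $\gamma=0^+$, our bound also involves the logarithm of a condition number of the PDG, so in general we recover (1) only for sufficiently small $\epsilon$. For (b), we find marginals that are closest up to an exponentially small tolerance. Section 5 gives evidence that these restrictions are hard to remove, and an example on which RHD's $0^+$ procedure returns the wrong distribution.

## 2 Preliminaries & Related Work

**Probabilities.** We write $\mathcal VX$ for the finite set of values of a variable or set of variables $X$, and $\Delta S$ for the distributions on $S$. Entropy is $H$, relative entropy is $D$, and logarithms are natural. Terms with weight zero and factors with exponent zero are omitted. We use three textbook facts (Cover and Thomas, 2006):

- Pinsker's inequality says $D(\mu\|\nu)\ge\frac12\|\mu-\nu\|_1^2$. It also holds when $\nu$ has mass less than one: put the missing mass on a new outcome.
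- Conditional entropy is concave in the joint distribution.
- Two distributions on $j$ points at $\ell_1$ distance $\theta\le\frac12$ have entropies within $\theta\log(j/\theta)$ of each other.

**Probabilistic Dependency Graphs.** A PDG has variables $\mathcal X$ and arcs $\mathcal A$. Each arc $a$ has sources $S_a\subseteq\mathcal X$, targets $T_a\subseteq\mathcal X$, a conditional distribution $p_a(T_a|S_a)$, and real weights $\alpha_a,\beta_a$. Our PDGs are all *proper*: $\beta_a\ge0$, and $\alpha_a>0$ implies $\beta_a>0$.

Let $\mathcal{VA}$ be the set of triples $(a,s,t)$ with $(s,t)\in\mathcal V(S_a,T_a)$, and let
$$Q:=\Big\{q\in\mathbb R_{\ge0}^{\mathcal{VA}}:\ \sum_tq_a(t|s)\le1\text{ for all }a,s\Big\}.$$
For $w\in\mathcal{VX}$, write $q_a(w)$ for the entry of $q_a$ that $w$ selects. For a joint distribution $\mu$ and $q\in Q$, put
$$D_a(\mu\|q):=D\big(\mu(S_a,T_a)\,\big\|\,\mu(S_a)q_a\big)=\mathbb E_\mu\log\frac{\mu(T_a|S_a)}{q_a(T_a|S_a)}\ \ge0 .$$
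The scoring function of the PDG is $F_\gamma:=\mathit{OInc}+\gamma\,\mathit{SInc}$, where
$$\mathit{OInc}(\mu):=\sum_a\beta_aD_a(\mu\|p),\qquad \mathit{SInc}(\mu):=\sum_a\alpha_aH_\mu(T_a|S_a)-H(\mu).$$
It is finite exactly on $\Delta W$, where $W:=\{w:p_a(w)>0\text{ whenever }\beta_a>0\}$. We assume $W\ne\emptyset$, since otherwise there is no unique minimizer to compute. Call $\gamma>0$ *admissible* if $\beta_a\ge\gamma\alpha_a$ for all $a$. This covers RHD's range $(0,\min_a\beta_a/\alpha_a]$.

**Treewidth and Inference.** A *tree decomposition* is a tree whose nodes $C\in\mathcal C$, called clusters, are sets of variables. Each $S_a\cup T_a$ lies in some cluster, and the clusters containing any one variable form a nonempty subtree. A *tree marginal* is a list of distributions, one per cluster. It is *calibrated* if neighbors agree on their shared variables.

Put $d:=|\mathcal{VA}|$ and $n:=d+\sum_C|\mathcal VC|$. Suppose there are $A$ arcs and $N$ variables, each with at most $V$ values. If, as in RHD, there are at most $N$ clusters, each of size at most $T+1$, then $n\le(N+A)V^{T+1}$.

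Given one nonnegative factor on each $\mathcal V(S_a,T_a)$, with product not identically zero, the *sum-product algorithm* computes the sum of that product over $\mathcal{VX}$. It also computes the cluster marginals of the normalized product, which form a calibrated tree marginal representing it (Lauritzen and Spiegelhalter, 1988; Koller and Friedman, 2009, §10). It makes $O(1)$ passes over a cluster table per arc, cluster, and tree edge, so it takes $O(n^2)$ operations.

**Cost.** A $k$-bit number is a multiple of $2^{-k}$ of magnitude at most $2^k$. We follow the accounting in RHD's proof: a positive $\gamma$ is also a $k$-bit number, real operations are treated as exact, and each is charged time $O(k\log k)$. Our operations are arithmetic, comparison, $\log$, and $\exp$. Like RHD, we do not analyze round-off.

**Duality and the Ellipsoid Method.** The closest precedent for our approach is that of Singh and Vishnoi (2014). They compute maximum-entropy distributions by running the ellipsoid method on a dual program with a counting oracle, and they interpret the dual gap as a relative entropy. We borrow this plan. They must bound their dual optimum using an interiority assumption, whereas our domain $Q$ is compact from the start.

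Expressing conditional entropy through an auxiliary conditional distribution goes back to Arimoto (1972) and Blahut (1972). Globerson and Jaakkola (2007) dualize conditional-entropy objectives for graphical models. The ellipsoid method is due to Shor and to Yudin and Nemirovski; see Grötschel et al. (1988).

Our treatment of $0^+$ follows the standard analysis of regularization under a growth condition (e.g., Friedlander and Tseng, 2007). It uses *Hoffman's bound* (1952): if $\{x\in\mathbb R^j:Rx\le b\}$ is nonempty, every $x$ is within $\ell_\infty$ distance $c_R\|(Rx-b)^+\|_\infty$ of it, where $c_R$ depends only on $R$. For integral $R$, one may take $c_R$ to be $j$ times the largest absolute subdeterminant (Schrijver, 1986, Theorem 10.5).

## 3 Inference as Minimizing a Partition Function

All proofs are in Appendix A.

### 3.1 Admissible $\gamma>0$

Fix an admissible $\gamma$, and let $\lambda_a:=\beta_a/\gamma-\alpha_a\ge0$. If every $\lambda_a$ is zero, the semantics is the factor graph with factors $p_a^{\beta_a/\gamma}$ (Richardson and Halpern, 2021). In general these factors need a correction. For $q\in Q$ and $w\in W$, define
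$$\phi_q(w):=\prod_ap_a(w)^{\beta_a/\gamma}\,q_a(w)^{-\lambda_a},\qquad Z(q):=\sum_{w\in W}\phi_q(w)\in(0,\infty].$$
When $Z(q)$ is finite, let $\pi_q:=\phi_q/Z(q)\in\Delta W$. Each $\phi_q(w)$ is the exponential of a convex function of $q$, so $Z$ is convex.

**Lemma 1.** *If $Z(q)<\infty$ and $\mu\in\Delta W$, then*
$$\tfrac1\gamma F_\gamma(\mu)+\log Z(q)=D(\mu\|\pi_q)+\sum_a\lambda_aD_a(\mu\|q).\tag{2}$$

The right side is nonnegative, and minimizing $Z$ lets us make it zero.

**Proposition 2.** *$Z$ has a minimizer $q^*$ in $Q$, and $\mu^\gamma:=\pi_{q^*}$ is the unique minimizer of $F_\gamma$, with value $-\gamma\log Z(q^*)$. Whenever $Z(q)<\infty$,*
$$D(\mu^\gamma\|\pi_q)\le\log Z(q)-\log Z(q^*).\tag{3}$$

### 3.2 The limit $\gamma\to0$

We approximate the $0^+$-semantics by $\mu^\gamma$ for one small $\gamma$. How small it must be depends on how quickly $\mathit{OInc}$ grows away from its minimizers. Let $m:=\min\mathit{OInc}$, and let $P$ be the set of distributions attaining it.

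**Definition.** A number $h\ge1+\|\alpha\|_1$ is a *growth bound* for the PDG if, for all $\mu\in\Delta W$,
$$\min_{\nu\in P}\|\mu-\nu\|_1^2\le h\,\big(\mathit{OInc}(\mu)-m\big).$$

**Proposition 3.** *Every PDG has a growth bound. If $m=0$ and the entries of $p,\alpha,\beta$ are $k$-bit numbers, then one can take $h=2^{O(n(k+\log n))}$.*

**Proposition 4.** *The limit $\mu^0:=\lim_{\gamma\to0}\mu^\gamma$ exists. If $h$ is a growth bound and $\gamma$ is admissible, then $\|\mu^\gamma-\mu^0\|_1\le16\,nh\,\gamma^{1/8}$.*

## 4 Polynomial Time for Bounded Treewidth

At a strictly positive $q\in Q$, one run of sum-product gives $Z(q)$, the cluster marginals of $\pi_q$, and hence the gradient
$$\frac{\partial Z}{\partial q_a(t|s)}=-\lambda_a\,Z(q)\,\frac{\pi_q(S_a{=}s,T_a{=}t)}{q_a(t|s)}.$$

We may assume $d\ge2$, by adding empty arcs of weight zero. Given $\epsilon\in(0,1]$, put $\Lambda:=1+\sum_a\lambda_a$ and $\delta:=\epsilon^2/(4n\Lambda)$. The algorithm maintains an ellipsoid $\{x:(x-q)^{\mathsf T}B^{-1}(x-q)\le1\}$, starting from $q=0$ and $B=dI$. It repeats the following steps $J:=1+\lfloor(2d+2)\,d\log(2d^{3/2}/\delta)\rfloor$ times.

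1. Choose a direction $g$ by the first rule that applies.
   - If some coordinate $q_i$ is at most $0$, let $g:=-e_i$.
   - If some row sum $\sum_tq_a(t|s)$ exceeds $1$, let $g$ be the indicator vector of that row.
   - Otherwise, run sum-product, *record* $q$, and let $g:=\nabla Z(q)$. Leave the loop if $g=0$.
2. With $v:=Bg/\sqrt{g^{\mathsf T}Bg}$, update
$$q\leftarrow q-\frac v{d+1},\qquad B\leftarrow\frac{d^2}{d^2-1}\Big(B-\frac{2vv^{\mathsf T}}{d+1}\Big).$$

The output is the list of cluster marginals of $\pi_q$, for the recorded $q$ with the smallest $Z(q)$.

**Lemma 5.** *For every admissible $\gamma$, the output is a calibrated tree marginal within $\ell_2$ distance $\epsilon$ of that of $\mu^\gamma$. The algorithm takes $O(n^4\log(n\Lambda/\epsilon))$ operations.*

Choosing the parameters now gives the main theorem.

**Theorem 6.** *Consider a proper PDG whose $\beta$ and $p$ have $k$-bit entries, a tree decomposition of it, and $\epsilon\in(0,1]$. Suppose that either*

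- *$\gamma\in(0,\min_a\beta_a/\alpha_a]$ is a $k$-bit number, in which case put $h:=1$; or*
- *$\gamma=0^+$, and a growth bound $h$ is given.*

*Let $\boldsymbol\mu^*$ be the tree marginal of the $\gamma$-semantics. In $O\big(n^4(k+\log(nh/\epsilon))\big)$ operations, one can find:*

*(a) a calibrated tree marginal within $\ell_2$ distance $\epsilon$ of $\boldsymbol\mu^*$;*

*(b) a $k$-bit tree marginal whose distance to $\boldsymbol\mu^*$ exceeds the least possible by at most $\epsilon$.*

For $\gamma>0$, the time is $O(n^4(k+\log\frac n\epsilon)\,k\log k)$. This is within (1), and hence within $\tilde O\big(k^2(N+A)^4V^{4(T+1)}\log\frac1\epsilon\big)$. Taking $\epsilon=2^{-ck}$ for any constant $c$, part (b) takes time $\tilde O(k^2n^4)$. It returns the closest $k$-bit tree marginal unless another is within $2^{-ck}$ of being as close.

For $\gamma=0^+$, the same time bounds hold whenever $h\le(2^kn/\epsilon)^{O(1)}$. If no growth bound is known, one can use $h=1/\epsilon$. By Proposition 3, this solves (a) in time (1) for every PDG, once $\epsilon$ is below a threshold depending on the PDG. If $m=0$ and $\alpha$ has $k$-bit entries, Proposition 3 gives $O(n^5(k+\log n)+n^4\log\frac1\epsilon)$ operations for every $\epsilon$.

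## 5 Exact Rounding, the $0^+$ Limit, and Hardness

RHD's part (b) is false as worded, because the closest $k$-bit tree marginal need not be unique. Take one variable with $2^{k+1}$ values and no arcs. Its semantics is uniform, and every distribution that puts mass $2^{-k}$ on half of the values is closest.

Allowing ties does not remove the difficulty. The *sum-of-square-roots problem* asks whether $\sum_i\sqrt{c_i}>b$, for positive integers $c_i,b$ given in binary. It goes back to Garey, Graham, and Johnson (1976), and is not known to be in P (see Elder, 2026).

**Theorem 7.** *In the Turing model, the sum-of-square-roots problem reduces in polynomial time to each of the following tasks, for proper PDGs with three variables and treewidth one:*

*(a) approximating $\boldsymbol\mu^*$ to within $\epsilon=\frac13$ when $\gamma=0^+$;*

*(b) finding a closest $k$-bit tree marginal to $\boldsymbol\mu^*$ when $\gamma=1$.*

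The construction uses the fact that the inconsistency of two conflicting distributions is, up to a factor of two, their Bhattacharyya distance (cf. Richardson, 2022).

It also exposes an error in RHD's $0^+$ procedure. That procedure finds one $\nu\in P$, and then optimizes over all $\mu$ with $\mu(S_a,T_a)\nu(S_a)=\mu(S_a)\nu(S_a,T_a)$ for every arc. These equations do not force $\mu\in P$, and Appendix A.3 gives an instance where the result lies outside $P$. Separately, RHD's runtime analysis asserts informally that $\mathit{OInc}$ is strongly convex in the relevant directions. A growth bound is a precise substitute for that assertion.

## 6 Discussion and Conclusion

For positive $\gamma$, the tractability of PDG inference follows from identity (2) and a volume comparison. Treewidth enters only through sum-product. The argument therefore applies to any structure whose factor graphs have tractable partition functions and marginals.

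For $0^+$ and for exact rounding, Theorem 7 is an obstacle to bounds on bit operations only, since sums of square roots are easy to compare with exact real operations. In the exact real model, we neither prove nor refute RHD's bound for $0^+$ without a condition number, or their bound for exact rounding with ties allowed.

## A Proofs

### A.1 Results about PDGs

**Proof of Lemma 1.** By the definitions,
$$\tfrac1\gamma F_\gamma(\mu)=\mathbb E_\mu\Big[\log\mu+\sum_a\lambda_a\log\mu(T_a|S_a)-\sum_a\tfrac{\beta_a}\gamma\log p_a\Big].$$
On $W$ we have $\sum_a\frac{\beta_a}\gamma\log p_a=\log\pi_q+\log Z(q)+\sum_a\lambda_a\log q_a$, and all these terms are finite. Substituting gives (2). ∎

**Proof of Proposition 2.** The map $Z:Q\to(0,\infty]$ is continuous on a compact set and finite at positive points. So it has a minimizer $q^*$ with $Z(q^*)<\infty$. In particular, $q^*_a(w)>0$ whenever $w\in W$ and $\lambda_a>0$.

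Write $\pi:=\pi_{q^*}$. Let $q'\in Q$ consist of the conditionals $\pi(T_a|S_a)$, with zero rows where these are undefined. The derivative of $\log Z$ at $q^*$ in the direction $q'-q^*$ is $-\sum_a\lambda_a\mathbb E_\pi[q'_a/q^*_a-1]$. It is nonnegative by minimality. Since $\log x\le x-1$,
$$\sum_a\lambda_aD_a(\pi\|q^*)=\sum_a\lambda_a\mathbb E_\pi\log\frac{q'_a}{q^*_a}\le\sum_a\lambda_a\mathbb E_\pi\Big[\frac{q'_a}{q^*_a}-1\Big]\le0 .$$
So with $q=q^*$, the right side of (2) is zero at $\mu=\pi$. At any other $\mu$ it is at least $D(\mu\|\pi)>0$. Thus $\pi$ is the unique minimizer of $F_\gamma$, with value $-\gamma\log Z(q^*)$. Applying (2) to $\mu=\pi$ and a general $q$ gives (3). ∎

The next two proofs are needed only for $\gamma=0^+$. Both use the bound $\log|\mathcal{VX}|\le\sum_C\log|\mathcal VC|\le n/2$.

**Proof of Proposition 3.** Apply Proposition 2 with $\alpha$ replaced by $0$. This leaves $\mathit{OInc}$ unchanged and makes every $\gamma>0$ admissible. Let $q^\gamma$ be the resulting minimizer of $Z$. For $w\in W$ we have $\phi_{q^\gamma}(w)\le Z(q^\gamma)$, so
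$$\sum_a\beta_a\log\frac{q^\gamma_a(w)}{p_a(w)}\ge-\gamma\log Z(q^\gamma)=\min(\mathit{OInc}-\gamma H)\ge m-\gamma\log|W| .$$
Let $q\in Q$ be a limit point of $q^\gamma$ as $\gamma\to0$. Then
$$r(w):=\sum_a\beta_a\log\frac{q_a(w)}{p_a(w)}-m$$
is finite and nonnegative on $W$. For $\mu\in\Delta W$,
$$\mathit{OInc}(\mu)-m=\mathbb E_\mu r+\sum_a\beta_aD_a(\mu\|q).\tag{4}$$
Every term on the right is nonnegative. Hence $P$ is the polytope cut out of $\Delta W$ by the linear equations
$$\mathbb E_\mu r=0,\qquad\mu(s,t)=q_a(t|s)\,\mu(s)\quad\text{for all }(a,s,t)\text{ with }\beta_a>0.\tag{5}$$
If (4) has value $\eta$, then the squared residual of the first equation is at most $\eta\max r$. By Pinsker's inequality, that of each other equation is at most $2\eta/\beta_a$. Hoffman's bound now gives a finite $h$.

If $m=0$, then (4) holds with $q=p$ and $r=0$. Multiplied by $2^k$, the equations (5) have integer coefficients of magnitude at most $2^k$. Apart from the nonnegativity constraints, the system defining $P$ has at most $d+1$ rows up to sign. Its subdeterminants are therefore at most $((d+1)2^k)^{d+1}$. Since $|W|\le e^{n/2}$ and each positive $\beta_a$ is at least $2^{-k}$, the integral form of Hoffman's bound gives $h=2^{O(n(k+\log n))}$. ∎

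**Proof of Proposition 4.** Write $S$ for $\mathit{SInc}$. We need two of its properties.

*Continuity.* If $\|\mu-\nu\|_1\le\theta$, the entropies of corresponding marginals differ by at most $2n\sqrt\theta$. This follows from the estimate in Section 2 when the marginals are within distance $\frac12$, and from $H\le n/2$ otherwise. Now $S$ is a linear combination of marginal entropies, whose coefficients have absolute sum at most $1+2\|\alpha\|_1\le2h$. So with $L:=4nh$,
$$|S(\mu)-S(\nu)|\le L\,\|\mu-\nu\|_1^{1/2}.\tag{6}$$

*Strong convexity on $P$.* If $\beta_a>0$, then by (5), $H_\mu(T_a|S_a)=-\mathbb E_\mu\log q_a$ is linear on $P$. If $\beta_a=0$, then $\alpha_a\le0$, so $\alpha_aH_\mu(T_a|S_a)$ is convex. Thus $S+H$ is convex on $P$.

Let $\mu^0$ minimize $S$ on $P$, let $\nu\in P$, and let $\rho$ be their midpoint. By Pinsker's inequality,
$$H(\rho)-\tfrac12H(\nu)-\tfrac12H(\mu^0)=\tfrac12D(\nu\|\rho)+\tfrac12D(\mu^0\|\rho)\ge\tfrac18\|\nu-\mu^0\|_1^2 .$$
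Combining this with the convexity of $S+H$ and with $S(\mu^0)\le S(\rho)$ gives
$$\|\nu-\mu^0\|_1^2\le4\big(S(\nu)-S(\mu^0)\big).\tag{7}$$

*The rate.* From $F_\gamma(\mu^\gamma)\le F_\gamma(\mu^0)$ and (6),
$$0\le\mathit{OInc}(\mu^\gamma)-m\le\gamma\big(S(\mu^0)-S(\mu^\gamma)\big)\le2\gamma L .$$
So $S(\mu^\gamma)\le S(\mu^0)$, and some $\nu\in P$ has $\theta:=\|\mu^\gamma-\nu\|_1\le\sqrt{2\gamma Lh}\le L\sqrt\gamma$. By (7) and (6),
$$\|\nu-\mu^0\|_1^2\le4\big(S(\nu)-S(\mu^\gamma)\big)\le4L\sqrt\theta .$$
Since $\theta\le2$ and $L\ge1$,
$$\|\mu^\gamma-\mu^0\|_1\le\theta+2L^{1/2}\theta^{1/4}\le4L^{1/2}\theta^{1/4}\le4L\gamma^{1/8}.$$
By properness, all small $\gamma$ are admissible, so this also shows that $\mu^\gamma\to\mu^0$. ∎

### A.2 Correctness and Efficiency

**Proof of Lemma 5.** We first recall why step 2 keeps every point $x$ of the ellipsoid with $g^{\mathsf T}(x-q)\le0$, while shrinking the volume. After an affine change of coordinates, $q=0$, $B=I$, and $g=-e_1$. The new ellipsoid is then
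$$\frac{d^2-1}{d^2}\|x\|_2^2+\frac1{d^2}+\frac{2d+2}{d^2}\,x_1(x_1-1)\le1,$$
which contains the half of the unit ball with $x_1\ge0$. The ratio of volumes is
$$\Big(1-\frac1{d+1}\Big)\Big(1+\frac1{d^2-1}\Big)^{(d-1)/2}\le e^{-1/(2d+2)}.$$

Now consider the cube $G:=(1-\delta)q^*+(0,\delta/d]^d$, which lies in $Q$. Every $x\in G$ satisfies $x\ge(1-\delta)q^*$ coordinatewise, so
$$Z(x)\le(1-\delta)^{-\Lambda}Z(q^*)\le e^{2\Lambda\delta}Z(q^*).$$
The first ellipsoid contains $Q$ and has volume at most $(2\sqrt d)^d$. After $J$ rounds the volume is less than $(\delta/d)^d$, the volume of $G$. So in some round a point $x\in G$ is discarded, which means $g^{\mathsf T}(x-q)>0$.

The first two rules never discard a point of $Q$. Hence in that round $q$ was recorded and $g=\nabla Z(q)$. By convexity,
$$Z(q)<Z(x)\le e^{2\Lambda\delta}Z(q^*).$$
If instead the loop ends early with $g=0$, the last recorded point minimizes $Z$. In either case, the point $q$ used for the output satisfies $\log Z(q)-\log Z(q^*)\le2\Lambda\delta$. By Pinsker's inequality and (3),
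$$\sum_C\|\pi_q(C)-\mu^\gamma(C)\|_2^2\le n\|\pi_q-\mu^\gamma\|_1^2\le4n\Lambda\delta=\epsilon^2 .$$
The output is calibrated because it consists of marginals of one distribution. There are $J=O(n^2\log(n\Lambda/\epsilon))$ rounds, each taking $O(n^2)$ operations. ∎

**Proof of Theorem 6.** (a) If $0<\gamma\le\min_a\beta_a/\alpha_a$, then no $\alpha_a$ is negative. Hence $\Lambda\le1+\sum_a\beta_a/\gamma\le1+n4^k$, and Lemma 5 gives the claim.

For $0^+$, put $\gamma':=2^{-k}\big(\epsilon/(32n^2h)\big)^8$. This is admissible: if $\alpha_a>0$, then $\gamma'\alpha_a\le2^{-k}\le\beta_a$. By Proposition 4, $\|\mu^{\gamma'}-\mu^0\|_1\le\epsilon/(2n)$, so their tree marginals are within $\epsilon/2$. Apply Lemma 5 to $\gamma'$ with precision $\epsilon/2$. Here $\Lambda\le h+n2^k/\gamma'$, so $\log\Lambda=O(k+\log(nh/\epsilon))$.

(b) Use (a) to find $\mathbf x$ within $\epsilon/2$ of $\boldsymbol\mu^*$. In each cluster, round the entries of $\mathbf x$ down to multiples of $2^{-k}$. Then give the leftover units of $2^{-k}$, one each, to the entries with the largest remainders. This takes $O(n(k+\log n))$ operations.

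The result $\mathbf y$ is a $k$-bit tree marginal closest to $\mathbf x$. Indeed, in units of $2^{-k}$, raising an entry with target value $x$ from $j$ to $j+1$ changes the squared error by $2(j-x)+1$. This increases with $j$, and our rule selects the $2^k$ cheapest increments in each cluster. So for every $k$-bit tree marginal $\mathbf y'$,
$$\|\mathbf y-\boldsymbol\mu^*\|_2\le\|\mathbf y-\mathbf x\|_2+\tfrac\epsilon2\le\|\mathbf y'-\mathbf x\|_2+\tfrac\epsilon2\le\|\mathbf y'-\boldsymbol\mu^*\|_2+\epsilon.\qquad∎$$

### A.3 Hardness

**Proof of Theorem 7.** Let $c_1,\dots,c_\ell,b$ be given. If every $c_i$ is a square, decide the instance directly. Otherwise $\sum_i\sqrt{c_i}$ exceeds one of its Galois conjugates, so it is irrational and differs from $b$.

Let $K=2^k$ be the least power of two above $b+\sum_ic_i$. Take binary variables $X,U$, and a variable $Y$ with values $1,\dots,\ell,*,*'$. Use the path of clusters $\{X,Y\},\{X\},\{X,U\},\{U\}$. There are three arcs, each with $\beta=1$:

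| Arc | $\alpha$ | Given $X=0$ | Given $X=1$ | Remaining mass on |
|---|---|---|---|---|
| $p:X\to Y$ | 1 | $c_i/K$ on each $i$ | $b/K$ on $1$ | $*$ |
| $p':X\to Y$ | 0 | $1/K$ on each $i$ | $b/K$ on $1$ | $*'$ |
| $p'':X\to U$ | 1 | $1/K$ on $1$ | $0$ on $1$ | $0$ |

Write $\sqrt{p(y|x)p'(y|x)}=z_x\,\rho(y|x)$, where $\rho$ is a conditional distribution. Then $z_0=\sum_i\sqrt{c_i}/K$ and $z_1=b/K$. Also $\mathit{SInc}=I(Y;U|X)-H(X)$, where $I$ is conditional mutual information. Therefore
$$F_\gamma(\mu)=2\,\mathbb E_\mu\log\frac{\mu(Y|X)}{\rho(Y|X)}+\mathbb E_\mu\log\frac{\mu(U|X)}{p''(U|X)}+\gamma I_\mu(Y;U|X)+\gamma\,\mathbb E_\mu\log\frac{\mu(X)}{z_X^{2/\gamma}} .$$
The first three terms are nonnegative. Whatever $\mu(X)$ is, they vanish when $\mu(Y,U|X)=\rho\,p''$. So the minimizer has these conditionals, and $\mu^\gamma(X{=}x)\propto z_x^{2/\gamma}$.

(a) As $\gamma\to0$, the probability of $X=0$ tends to $1$ if $z_0>z_1$, and to $0$ if $z_0<z_1$. An estimate within $\frac13$ distinguishes the two cases.

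(b) At $\gamma=1$, which is admissible, the probability of $U=1$ is $z_0^2/\big(K(z_0^2+z_1^2)\big)$. A closest $k$-bit tree marginal is closest in each cluster separately. In the cluster $\{U\}$, it gives $U=1$ mass $1/K$ if $z_0>z_1$, and mass $0$ if $z_0<z_1$. ∎

**The counterexample of Section 5.** In this PDG, take $z_0>z_1$ and reset every $\alpha_a$ to $0$. Every minimizer $\nu$ of $\mathit{OInc}$ has $\nu(X{=}1)=0$, and so does the $0^+$-semantics. All arcs have source $X$, so RHD's second-stage equations are vacuous at $X=1$. Their second stage maximizes entropy subject to those equations, and therefore gives $X=1$ positive probability.
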